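\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}

\title[The middle circle and Korenblum's constant]
{Normalization on the middle circle and Korenblum's constant}
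\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Korenblum's constant $c_2$ is the largest $c$ for which $\abs f\le\abs g$ on
$c<\abs z<1$ forces $\norm f_{A^2}\le\norm g_{A^2}$ in the Bergman space of the
disk. It is known that $0.52755\le c_2<0.6779$. We prove that $c_2\ge0.655$.
The main new step is to divide $f$ and $g$ by a common factor so that
$\abs g^2-\abs f^2=1$ on the circle $\abs z=\sqrt c$. The function
$f(z)g(cz)-g(z)f(cz)$ is then bounded by $\abs z$ in the whole disk, and this
yields an energy inequality inside the disk $\abs z\le c$, where nothing is
assumed. Together with Wikstr\"om's kernel inequalities it gives
$c_2\ge(\sqrt5-1)/2$ with no numerical estimates. A quadratic strengthening of
the kernel inequalities and a table of twelve rows give $0.655$. The exact value
of $c_2$ remains open.
\end{abstract}
\maketitle

\section{Introduction}
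A function $f=\sum a_kz^k$, holomorphic in the unit disk $\D$, belongs to the
Bergman space $A^2(\D)$ if
\[
 \norm f_{A^2}^2=\frac1\pi\int_\D\abs{f}^2\,dx\,dy
 =\sum_{k\ge0}\frac{\abs{a_k}^2}{k+1}<\infty.
\]
A radius $c\in(0,1)$ is \emph{admissible} if $\norm f_{A^2}\le\norm g_{A^2}$ for
all $f,g\in A^2(\D)$ such that
\begin{equation}\label{eq:domination}
 \abs{f(z)}\le\abs{g(z)}\qquad\text{on }\A=\{z:c<\abs z<1\}.
\end{equation}
Korenblum's constant $c_2$ is the supremum of the admissible radii. The quotient
$f/g$ may have any number of poles in $\abs z\le c$, and the problem is to show
that the excess of $\abs f^2$ over $\abs g^2$ near these poles is made up for on
$\A$. The model pair is $f\equiv c$, $g(z)=z$, for which this fails when
$c>1/\sqrt2$.

Korenblum~\cite{Korenblum1991} asked whether $c_2>0$, and
Hayman~\cite{Hayman1999} showed that $c_2\ge0.04$. Work of
Hinkkanen~\cite{Hinkkanen1999}, Schuster~\cite{Schuster2006} and
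Wang~\cite{Wang2006,Wang2011,Wang2025} raised the bound to $0.3554$. In 2026,
Wikstr\"om obtained $0.4263$ by moment duality~\cite{WikMoment}, and then
$c_2\ge0.52755$ by a computer-assisted argument based on Hardy spaces of the
annulus~\cite{WikKernel}. The latter is the best lower bound known to us, and
\cite{WikKernel} also describes some intermediate results. The best upper bound,
$c_2<0.6778995$, is Wang's~\cite{Wang2008}. The corresponding constant for the
Fock space has been found exactly~\cite{WikFock}.

We reduce the gap between the two bounds from about $0.150$ to less than
$0.023$.

\begin{theorem}\label{thm:main}
If $f,g\in A^2(\D)$ and $\abs{f(z)}\le\abs{g(z)}$ for $0.655<\abs z<1$, then
$\norm f_{A^2}\le\norm g_{A^2}$. Hence $c_2\ge0.655$.
\end{theorem}

\subsection*{The normalization}
By \cite[Proposition~7.2]{WikKernel}, the inequalities used in that paper cannot
give any radius $c\ge0.527558$. To get further, we exploit the fact that
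$\abs g^2-\abs f^2$ is a Hermitian form of rank at most two.

Call $(f,g)$ a \emph{regular pair} if $f$ and $g\not\equiv0$ are holomorphic near
$\overline\D$, and $\omega=f/g$ is holomorphic with $\abs\omega<1$ near
$\overline\A$. It is enough to treat such pairs (Lemma~\ref{lem:regular}).

\begin{theorem}\label{thm:normal}
Every regular pair can be written as $f=hf_1$, $g=hg_1$, with $h$, $f_1$ and
$g_1$ holomorphic near $\overline\D$, in such a way that
$\abs{g_1}^2-\abs{f_1}^2=1$ on the circle $\abs z=\sqrt c$ and
\begin{equation}\label{eq:E}
 E(z)=f_1(z)g_1(cz)-g_1(z)f_1(cz)
\end{equation}
satisfies $\abs{E(z)}\le\abs z$ for all $z\in\overline\D$.
\end{theorem}

The bound for $E$ holds in the whole disk, whatever the number of poles of
$\omega$. It is an equality for the model pair, and also for the pairs behind
Wang's upper bound (Section~\ref{sec:gap}). Write $g=\sum b_kz^k$, and put
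$d_k=\abs{b_k}^2-\abs{a_k}^2$ and
\[
 U(t)=\sum_{k\ge0}d_kt^k .
\]
Thus $U(t)$ is the mean of $\abs g^2-\abs f^2$ on $\abs z=\sqrt t$. In
Section~\ref{sec:energy} we deduce from Theorem~\ref{thm:normal} that weighted
sums of $U(c^2),U(c^3),\dots$ are bounded below in terms of $U(c)$. So the loss
in the inner disk is controlled by the gain on one circle of $\A$.

\subsection*{A lower bound without numerical estimates}
Let $q=c^2$, and for $s>0$ put
\[
 \sigma_k(s)=\frac{q^k}{q^k+s},\qquad D(s)=\sum_{k\ge0}d_k\sigma_k(s).
\]
Wikstr\"om's \emph{kernel inequalities} \cite[Theorem~1.2]{WikKernel} state that
$D(s)\ge0$. Following \cite[Section~3]{WikKernel}, we use them by interpolating
with a Stieltjes function. Here we do not interpolate the Bergman weights
$1/(k+1)$ themselves. We first subtract a multiple of $\sum_jc^{j(k+1)}$, which
corresponds to the values $U(c^j)$, and what remains has an elementary positive
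density. This already gives the following.

\begin{theorem}\label{thm:golden}
The radius $(\sqrt5-1)/2=0.618\ldots$ is admissible.
\end{theorem}

\subsection*{Adding a reflected kernel inequality}
For Theorem~\ref{thm:main} we also need to know that $D$ cannot be small at both
$s$ and $q/s$. Let $W=a_0b_1-a_1b_0$ be the Wronskian of $f$ and $g$ at the
origin.

\begin{theorem}\label{thm:reflected}
For every regular pair and every $s>0$, we have $D(s)\ge0$ and
\begin{equation}\label{eq:reflected}
 D(s)\,D(q/s)\ge\abs W^2\bigl(\sigma_0(s)-\sigma_1(s)\bigr)^2 .
\end{equation}
\end{theorem}

The model pair gives equality for every $s$. The two new theorems complement
each other. When $\abs W$ is small, the Schwarz--Pick lemma improves the bound
for $E$, and when $\abs W$ is large, \eqref{eq:reflected} improves the kernel
inequalities.

\subsection*{What remains open}
The natural final statement would be that Wang's example is extremal, so that
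$c_2=0.677899\ldots$. We have been able neither to prove nor to disprove this.
Section~\ref{sec:gap} makes the question precise.

\subsection*{Organization}
Theorem~\ref{thm:normal} is proved in Section~\ref{sec:normal}, and
Section~\ref{sec:energy} derives the estimates in the inner disk from it.
Section~\ref{sec:reflected} contains the proof of Theorem~\ref{thm:reflected}.
In Section~\ref{sec:moment} we express $\norm g_{A^2}^2-\norm f_{A^2}^2$ through
$U$ and $D$ and prove Theorem~\ref{thm:golden}. Section~\ref{sec:certificate}
completes the proof of Theorem~\ref{thm:main}.

\subsection*{Notation}
The symbols $q$, $d_k$, $U$, $\sigma_k$, $D$ and $W$ keep the meanings given
above, and $L=\log(1/c)$. We write $\T_\rho$ for the circle $\abs z=\rho$, and
$\int_{\T_\rho}$ for the mean over it. The mean of a function $\varphi(\theta)$
over $[0,2\pi]$ is $\av\varphi$.

\section{The normalization}\label{sec:normal}

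\begin{lemma}\label{lem:regular}
If $\norm f_{A^2}\le\norm g_{A^2}$ for every regular pair, then $c$ is
admissible.
\end{lemma}

\begin{proof}
Let $f,g\in A^2(\D)$ satisfy~\eqref{eq:domination}. If $g\equiv0$, then
$f\equiv0$. Otherwise $\omega=f/g$ is meromorphic in $\D$, and $\abs\omega\le1$
for $c\le\abs z<1$ by continuity. Fix $0<\rho<1$. There is $c'<c$ such that
$\abs{\rho\omega}<1$ for $c'\le\abs z<1$. For $c'/c<r<1$, the pair
$(\rho f(rz),g(rz))$ is regular. Apply the hypothesis to it, and let $r\to1$ and
then $\rho\to1$.
\end{proof}

We use the identity
\begin{equation}\label{eq:algebra}
 \abs{b\overline{b'}-a\overline{a'}}^2
 =\abs{ab'-ba'}^2
  +\bigl(\abs b^2-\abs a^2\bigr)\bigl(\abs{b'}^2-\abs{a'}^2\bigr),
\end{equation}
valid for all complex numbers $a,b,a',b'$. It is the homogeneous form of the
usual identity for the pseudo-hyperbolic distance, which also underlies the
circle estimate in \cite[Section~4]{WikKernel}.

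\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $p$ be a polynomial whose zeros are those of $g$ in $\overline\A$, with the
same multiplicities. Then $g_0=g/p$ and $f_0=f/p$ are holomorphic near
$\overline\D$, and $g_0$ has no zeros in $\overline\A$. The reflection
$z^*=c/\overline z$ maps $\overline\A$ onto itself and fixes $\T_{\sqrt c}$
pointwise. The function
\[
 \Psi(z)=g_0(z)\overline{g_0(z^*)}-f_0(z)\overline{f_0(z^*)}
 =g_0(z)\overline{g_0(z^*)}\,\bigl(1-\omega(z)\overline{\omega(z^*)}\bigr)
\]
is holomorphic and zero-free near $\overline\A$, and positive on $\T_{\sqrt c}$.
It therefore has a holomorphic logarithm $\sum_{n\in\Z}\gamma_nz^n$ that is real
on $\T_{\sqrt c}$, which means that $\gamma_{-n}=c^n\overline{\gamma_n}$. This
gives the Wiener--Hopf factorization
\[
 \Psi(z)=h_0(z)\overline{h_0(z^*)},\qquad
 h_0(z)=\exp\Bigl(\frac{\gamma_0}2+\sum_{n\ge1}\gamma_nz^n\Bigr),
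\]
where $h_0$ is holomorphic and zero-free near $\overline\D$. Put $h=ph_0$,
$f_1=f/h$, $g_1=g/h$, and
\begin{equation}\label{eq:v}
 v(z,w)=g_1(z)\overline{g_1(w)}-f_1(z)\overline{f_1(w)},\qquad v(z)=v(z,z).
\end{equation}
Then $v(z,z^*)=1$ on $\overline\A$. In particular, $v(z)=1$ on $\T_{\sqrt c}$.

By~\eqref{eq:algebra},
\begin{equation}\label{eq:three-term}
 \abs{v(z,cz)}^2=\abs{E(z)}^2+v(z)v(cz),\qquad z\in\overline\D.
\end{equation}
If $\abs z=1$, then $cz=z^*$, so the left-hand side equals $1$. Moreover, $v(z)$
and $v(cz)$ are positive, since both points lie in $\overline\A$. Hence
$\abs E\le1$ on $\T_1$. Since $E(0)=0$, the Schwarz lemma finishes the proof.
\end{proof}

We have $U(c)=\int_{\T_{\sqrt c}}\abs h^2>0$. Multiplying $f$, $g$ and $h$ by a
constant, we assume from now on that $U(c)=1$, and we put
\begin{equation}\label{eq:x-eps}
 x=\abs{h(0)}^2\in[0,1],\qquad \eps=\abs{E'(0)}\in[0,1].
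\end{equation}
The number $E'(0)$ is $-(1-c)$ times the Wronskian of $f_1$ and $g_1$ at $0$.
Multiplying the pair by $h$ multiplies this Wronskian by $h(0)^2$, so
\begin{equation}\label{eq:W}
 (1-c)\abs W=x\eps .
\end{equation}

\begin{lemma}\label{lem:pick}
For $\abs z^2\le c$,
\[
 \abs{E(z)}^2\le(1-\delta)\abs z^2,\qquad\text{where }
 \delta=(1-\eps)\frac{1-c}{1+c}.
\]
\end{lemma}

\begin{proof}
With $r=\abs z$, the Schwarz--Pick lemma for $E(z)/z$ gives
$\abs{E(z)}\le r(\eps+r)/(1+\eps r)$. Since
$(1+\eps r)^2\le(1+\eps^2)(1+r^2)\le(1+\eps)(1+r^2)$,
\[
 1-\Bigl(\frac{\eps+r}{1+\eps r}\Bigr)^2
 =\frac{(1-\eps^2)(1-r^2)}{(1+\eps r)^2}
 \ge(1-\eps)\frac{1-r^2}{1+r^2}\ge\delta.\qedhere
\]
\end{proof}

\section{An energy inequality on a sequence of circles}\label{sec:energy}
We keep the notation of Section~\ref{sec:normal}. For $j\ge1$, define the
following functions of $\theta$:
\[
 z_j=c^{j/2}e^{i\theta},\qquad H_j=\abs{h(z_j)},\qquad \varphi_j=H_j\,v(z_j).
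\]
Then $z_{j+2}=cz_j$, $\varphi_1=H_1$ and $U(c^j)=\av{H_j\varphi_j}$. Write
$h=\sum\eta_nz^n$. Since $\sum\abs{\eta_n}^2c^n=1$, and since
$\av{h(z_i)h(z_j)}=h(0)^2$, we have
\begin{equation}\label{eq:H}
 \av{H_j^2}\le x+(1-x)c^{j-1},\qquad \av{H_iH_j}\ge x .
\end{equation}

\subsection{Two consequences of the bound for \texorpdfstring{$E$}{E}}

\begin{lemma}\label{lem:third}
$U(c^3)\ge-c\bigl(x+(1-x)q\bigr)$.
\end{lemma}

\begin{proof}
Take $z=z_1$ in~\eqref{eq:three-term}. As $v(z_1)=1$, we get
$v(z_3)\ge-\abs{E(z_1)}^2\ge-c$. Multiply by $H_3^2$, take the mean and
use~\eqref{eq:H}.
\end{proof}

On the smaller circles, \eqref{eq:three-term} is a three-term relation of the
same type as Hirota's discrete Liouville equation~\cite{Hirota1979}. Its sum over
all the circles is a sum of squares.

\begin{proposition}\label{prop:energy}
The energy $\En=\av{\varphi_2^2}+\sum_{j\ge3}\av{(\varphi_j-\varphi_{j-2})^2}$
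satisfies
\begin{equation}\label{eq:energy}
 \En\le x\,\frac{1+c}{1-c}+(1-x)\Bigl(1+\frac{c(1+q)}{1-q}\Bigr)
 -\frac{2c}{1+c}\,x(1-\eps).
\end{equation}
\end{proposition}

\begin{proof}
Let $j\ge2$. The function
\[
 G(z)=h(z)\,\overline{h(c^j/\overline z)}\;v(z,c^j/\overline z)^2
\]
is holomorphic near the annulus $c^j\le\abs z\le1$, so it has the same mean on
every circle $\T_\rho$ there. We have $G(z_j)=\varphi_j^2$ and
$c^j/\overline{z_{j-1}}=z_{j+1}=cz_{j-1}$. By~\eqref{eq:three-term},
\[
 \av{\varphi_j^2}\le\av{\abs{G(z_{j-1})}}
 =\av{H_{j-1}H_{j+1}\abs{E(z_{j-1})}^2}+\av{\varphi_{j-1}\varphi_{j+1}} .
\]
Lemma~\ref{lem:pick}, the inequality $2H_{j-1}H_{j+1}\le H_{j-1}^2+H_{j+1}^2$
and~\eqref{eq:H} now give
\begin{equation}\label{eq:one-step}
 2\av{\varphi_j^2-\varphi_{j-1}\varphi_{j+1}}
 \le(1-\delta)\,c^{j-1}\bigl(2x+(1-x)(c^{j-2}+c^j)\bigr).
\end{equation}
On the other hand,
\[
 2\sum_{j=2}^N(\varphi_j^2-\varphi_{j-1}\varphi_{j+1})
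 =\sum_{j=2}^N(\varphi_{j+1}-\varphi_{j-1})^2
  +\varphi_2^2-\varphi_1^2+\varphi_N^2-\varphi_{N+1}^2 .
\]
Here $\av{\varphi_1^2}=1$, and $\varphi_N\to\abs{h(0)}v(0)$ uniformly as
$N\to\infty$. Summing~\eqref{eq:one-step} over $j\ge2$, we obtain
\[
 \En-1\le(1-\delta)\Bigl(\frac{2cx}{1-c}+(1-x)\frac{c(1+q)}{1-q}\Bigr).
\]
This implies~\eqref{eq:energy}, because $\delta/(1-c)=(1-\eps)/(1+c)$.
\end{proof}

\subsection{Linear inequalities for \texorpdfstring{$U$}{U}}

\begin{proposition}\label{prop:inner}
Let $p_2=0$, and let $p_3,p_4,\dots$ be a summable sequence of non-negative
numbers with $p_j\ge p_{j+2}$ for $j\ge3$. Put $T=\sum_{j\ge3}p_j^2$. Then, for
every $m>0$,
\begin{equation}\label{eq:inner}
 \sum_{j\ge2}(p_j-p_{j+2})\,U(c^j)
 \ge-xK_1-(1-x)K_0+\frac{mc}{1+c}\,x(1-\eps),
\end{equation}
where
\[
 K_1=\frac T{2m}+\frac m2\cdot\frac{1+c}{1-c}-p_3,\qquad
 K_0=\frac{qT+cp_4^2}{2m}+\frac m2\Bigl(1+\frac{c(1+q)}{1-q}\Bigr).
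\]
\end{proposition}

\begin{proof}
Let $\lambda_j=p_j-p_{j+2}$ and $P_j=\sum_{i\ge0}\lambda_{j+2i}H_{j+2i}$ for
$j\ge2$. The functions $H_j$ and $\varphi_j$ are uniformly bounded, so all series
below converge absolutely. Since $\lambda_jH_j=P_j-P_{j+2}$, summation by parts
gives
\begin{align*}
 \sum_{j\ge2}\lambda_jU(c^j)
 &=\av{P_3\varphi_1}+\av{P_2\varphi_2}
   +\sum_{j\ge3}\av{P_j(\varphi_j-\varphi_{j-2})}\\
 &\ge\av{P_3H_1}-\frac1{2m}\sum_{j\ge2}\av{P_j^2}-\frac m2\,\En .
\end{align*}
For $j\ge3$, the coefficients in $P_j$ are non-negative with sum $p_j$. Hence
\eqref{eq:H} and Minkowski's inequality give
\[
 \av{P_3H_1}\ge xp_3,\qquad
 \av{P_j^2}\le p_j^2\bigl(x+(1-x)q\bigr)\quad(j\ge3).
\]
Since $\lambda_2=-p_4$, we have
$P_2=\sum_{i\ge1}\lambda_{2+2i}(H_{2+2i}-H_2)$, where the coefficients are
non-negative with sum $p_4$. Also,
\[
 \av{(H_{2+2i}-H_2)^2}\le\av{\abs{h(c^iz_2)-h(z_2)}^2}
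 \le\sum_{n\ge1}\abs{\eta_n}^2q^n\le c(1-x).
\]
Thus $\av{P_2^2}\le cp_4^2(1-x)$. These bounds and~\eqref{eq:energy}
give~\eqref{eq:inner}.
\end{proof}

\section{The reflected kernel inequality}\label{sec:reflected}
The vectors $f_s^\sharp$ and $g_s^\sharp$ below, and
identity~\eqref{eq:adjoint}, are taken from \cite[Section~2]{WikKernel}. We pair
them with vectors from the orthogonal complement of the Hardy space of $\A$. The
result is an analogue for the annulus of the positivity of the two-component
de~Branges--Rovnyak kernel of a Schur function; see, for
instance,~\cite{BallKurulaStaffans}.

\begin{proof}[Proof of Theorem~\ref{thm:reflected}]
For continuous functions on $\T_1\cup\T_c$, let
\[
 (F,G)_s=\int_{\T_1}F\overline G+s\int_{\T_c}F\overline G,\qquad
 \norm F_s^2=(F,F)_s .
\]
Let $\Oc$ be the set of functions holomorphic near $\overline\A$. In terms of
Laurent coefficients, $(F,G)_s=\sum_n(1+sq^n)F_n\overline{G_n}$ for $F,G\in\Oc$.
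The functions
\[
 f_s^\sharp(z)=\sum_{k\ge0}\sigma_k(s)\,\overline{a_k}\,z^{-k},\qquad
 g_s^\sharp(z)=\sum_{k\ge0}\sigma_k(s)\,\overline{b_k}\,z^{-k}
\]
belong to $\Oc$, because $\sigma_k(s)\le q^k/s$. Since
$(1+sq^{-k})\sigma_k(s)=1$, we have $(F,g_s^\sharp)_s=\int_{\T_1}Fg$ and
$(F,f_s^\sharp)_s=\int_{\T_1}Ff$ for $F\in\Oc$. As $\omega g=f$, it follows that
\begin{equation}\label{eq:adjoint}
 (\omega f_s^\sharp,g_s^\sharp)_s=\norm{f_s^\sharp}_s^2,\qquad
 \norm{g_s^\sharp}_s^2-\norm{f_s^\sharp}_s^2=D(s).
\end{equation}

Put $s'=q/s$. For $F\in\Oc$, let $JF$ be equal to $\overline{zF(z)}$ on $\T_1$
and to $-\overline{zF(z)}/s$ on $\T_c$. For $F,G\in\Oc$ we then have
\begin{equation}\label{eq:J}
 (F,JG)_s=0,\qquad \norm{JF}_s=\norm F_{s'},\qquad
 (\omega JF,JG)_s=(\omega G,F)_{s'} .
\end{equation}
The first relation holds because $zFG$ has the same mean on both circles, and the
other two because $\abs z^2=q$ on $\T_c$. For $\zeta\in\C$, let
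\[
 \xi=f_s^\sharp+\zeta Jg_{s'}^\sharp,\qquad
 \chi=g_s^\sharp+\zeta Jf_{s'}^\sharp,\qquad
 B=(\omega Jg_{s'}^\sharp,g_s^\sharp)_s .
\]
By~\eqref{eq:adjoint} and~\eqref{eq:J},
\begin{align*}
 (\omega\xi,\chi)_s
 &=\norm{f_s^\sharp}_s^2+\abs\zeta^2\norm{f_{s'}^\sharp}_{s'}^2+\zeta B,\\
 \norm\xi_s^2+\norm\chi_s^2
 &=\norm{f_s^\sharp}_s^2+\norm{g_s^\sharp}_s^2
  +\abs\zeta^2\bigl(\norm{f_{s'}^\sharp}_{s'}^2
  +\norm{g_{s'}^\sharp}_{s'}^2\bigr).
\end{align*}
Since $\abs\omega\le1$, we have
$2\Real(\omega\xi,\chi)_s\le\norm\xi_s^2+\norm\chi_s^2$, that is,
\[
 2\Real(\zeta B)\le D(s)+\abs\zeta^2D(s')\qquad\text{for all $\zeta\in\C$.}
\]
Hence $D(s)\ge0$ and $\abs B^2\le D(s)D(s')$.

It remains to compute $B$. Let $g_s(z)=\sum_k\sigma_k(s)b_kz^k$. The conjugate of
$g_s^\sharp$ equals $g_s$ on $\T_1$. On $\T_c$ it equals $(g-g_s)/s$, because
$\overline z=q/z$ there and $q^{-k}\sigma_k(s)=(1-\sigma_k(s))/s$. Using $ss'=q$,
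and moving the second integral to $\T_1$, we find
\[
 B=\int_{\T_1}\frac\omega z\,g_sg_{s'}
   -\int_{\T_c}\frac\omega z\,(g-g_s)(g-g_{s'})
  =\int_{\T_1}\frac fz\,(g_s+g_{s'}-g).
\]
So $B$ is the coefficient of $z$ in $f(g_s+g_{s'}-g)$. Since
$\sigma_1(s')=1-\sigma_0(s)$ and $\sigma_0(s')=1-\sigma_1(s)$, this coefficient
is $(\sigma_1(s)-\sigma_0(s))(a_0b_1-a_1b_0)$.
\end{proof}

\section{The moment identity}\label{sec:moment}
Fix real parameters $\alpha$ and $\beta$, and put
\begin{equation}\label{eq:mu}
 \mu_1=1+\alpha,\qquad \mu_j=1-\beta\bigl(-\tfrac12\bigr)^{j-2}\quad(j\ge2).
\end{equation}
For $t\in\R$ and $X=e^{-t}$, let
\begin{equation}\label{eq:S}
 C(t)=\frac{4\pi\cosh(t/2)}{t^2+\pi^2},\qquad
 S(t)=\frac{C(t)-1}{1+X}+\frac\beta2\cdot\frac X{1+X/4}.
\end{equation}
The product formula for $\cosh$ gives
$C(t)=\frac4\pi\prod_{n\ge2}\bigl(1+t^2/((2n-1)^2\pi^2)\bigr)$. So $C$ is a power
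series in $t^2$ with positive coefficients, of which the first two are
$4/\pi>1.273$ and $\frac4\pi(\frac18-\frac1{\pi^2})>0.03$. Consequently,
\begin{equation}\label{eq:C}
 C(t)\ge1.273+0.03t^2\quad(t\in\R),\qquad C'(t)\ge0.06t\quad(t\ge0).
\end{equation}

\begin{proposition}\label{prop:identity}
For every regular pair,
\begin{equation}\label{eq:identity}
 \frac{\norm g_{A^2}^2-\norm f_{A^2}^2}L
 =\sum_{j\ge1}\mu_jc^jU(c^j)+I,
\end{equation}
where
\[
 I=\frac1\pi\int_\R D(e^{-t}/q)\,\bigl(S(t)-\alpha\bigr)e^{-t/2}\,dt .
\]
\end{proposition}

\begin{proof}
With $w=e^{-y/2}$, define
\[
 F(y)=\frac2y-\frac w{1-w}-\alpha w+\frac{\beta w^2}{1+w/2}.
\]
For $y>0$ this is $2/y-\sum_{j\ge1}\mu_jw^j$. On the strip $\abs{\Imag y}\le\pi$
we have $\Real w\ge0$, and the poles of the first two terms at $y=0$ cancel, so
$F$ is holomorphic near the strip. There, $F\to0$ as $\Real y\to+\infty$, and
$F=O(\abs w)$ as $\Real y\to-\infty$. At $y=t+i\pi$ we have $w=-ie^{-t/2}$, and
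with $X=e^{-t}$,
\begin{align*}
 \kappa(t):=-\Imag F(t+i\pi)
 &=\frac{2\pi}{t^2+\pi^2}
  +e^{-t/2}\Bigl(-\frac1{1+X}-\alpha+\frac\beta2\cdot\frac X{1+X/4}\Bigr)\\
 &=\bigl(S(t)-\alpha\bigr)e^{-t/2}.
\end{align*}
Fix $y>0$ and integrate $F(\zeta)/(1-e^{y-\zeta})$ around long rectangles bounded
by the lines $\Imag\zeta=\pm\pi$. The only pole is $\zeta=y$, with residue
$F(y)$, and the contributions of the vertical sides tend to $0$. Since
$F(t-i\pi)=\overline{F(t+i\pi)}$, we get
\[
 F(y)=\frac1\pi\int_\R\frac{\kappa(t)}{1+e^{y-t}}\,dt .
\]
Take $y=2L(k+1)$. Then $w=c^{k+1}$ and $1/(1+e^{y-t})=\sigma_k(e^{-t}/q)$, so
\[
 \frac1{L(k+1)}=\sum_{j\ge1}\mu_jc^{j(k+1)}
 +\frac1\pi\int_\R\sigma_k(e^{-t}/q)\,\kappa(t)\,dt .
\]
Multiply by $d_k$ and sum over $k$. The order of summation and integration may be
changed, since $\sum\abs{d_k}<\infty$, $\sigma_k\le\sigma_0$, and
$\sigma_0(e^{-t}/q)\kappa(t)$ is $O(t^{-2})$ at $+\infty$ and $O(e^{t/2})$ at
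$-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Here $c+c^2=1$. Take $\alpha=\beta=0$, so that every $\mu_j$ equals $1$.
By~\eqref{eq:C}, $S>0$, and hence $I\ge0$.

Apply Proposition~\ref{prop:inner} with $p_j=c^{j-1}$ for $j\ge3$ and $m=c^3$.
Then $p_j-p_{j+2}=c^j$ for $j\ge3$, and $p_2-p_4=-c^3$. Since $1-q=c$ and
$(1+c)/(1-c)=c^{-3}$, we find $T=c^3$ and
\[
 K_1=1-c^2=c,\qquad
 K_0=\frac{c^2+2c^3+c^4+c^5}2=\frac{c+2c^3}2<c .
\]
Recall that $U(c)=1$, and note that $U(c^2)\ge0$. By~\eqref{eq:inner},
\[
 \sum_{j\ge1}c^jU(c^j)\ge c+(c^2+c^3)U(c^2)-xK_1-(1-x)K_0\ge0 .
\]
Proposition~\ref{prop:identity} and Lemma~\ref{lem:regular} complete the proof.
\end{proof}

\section{The certificate for \texorpdfstring{$c_2\ge0.655$}{c2 >= 0.655}}
\label{sec:certificate}

\subsection{The data}
Throughout this section,
\[
 c=0.655,\qquad \alpha=0.435,\qquad \beta=\frac{1-q/4}{1-q}=1.56354\ldots,
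\]
so that $q=0.429025$, $c^3=0.281011375$ and $L=0.42312\ldots$. We estimate the
two terms in~\eqref{eq:identity} for a regular pair with $U(c)=1$, and with $x$
and $\eps$ as in~\eqref{eq:x-eps}.

\subsection{The inner circles}

\begin{lemma}\label{lem:sum}
We have
\[
 \sum_{j\ge2}\mu_jc^jU(c^j)\ge-1.033\,x-0.79\,(1-x)+0.105\,x(1-\eps).
\]
\end{lemma}

\begin{proof}
By the choice of $\beta$, we have $\mu_jc^j=p_j^*-p_{j+2}^*$ for $j\ge2$, where
\[
 p_j^*=\frac{c^j}{1-q}\Bigl(1-\bigl(-\tfrac12\bigr)^{j-2}\Bigr).
\]
Thus $p_2^*=0$, $p_3^*=0.73824\ldots$, $p_4^*=0.24177\ldots$ and
$p_5^*=0.23754\ldots$. Since $\beta<4$, we have $\mu_j>0$ for $j\ge3$. Summing
three geometric series gives
\[
 \sum_{j\ge4}(p_j^*)^2
 =\frac{c^8}{(1-q)^2}
  \Bigl(\frac1{1-q}-\frac{1/2}{1+q/2}+\frac{1/16}{1-q/4}\Bigr)
 =0.146496\ldots .
\]
Let $p_3=0.44$ and $p_j=p_j^*$ for $j\ne3$. This sequence satisfies the
hypotheses of Proposition~\ref{prop:inner}, with $T<0.3401$. For $m=4/15$ we get
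\[
 K_1<0.8374,\qquad K_0<0.6974,\qquad \frac{mc}{1+c}>0.105 .
\]
The sum in the lemma is the left-hand side of~\eqref{eq:inner} plus
$(p_3^*-0.44)U(c^3)$. By Lemma~\ref{lem:third}, the latter term is at least
$-0.1954\,x-0.0839\,(1-x)$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Positivity of the density}

\begin{lemma}\label{lem:density}
The function $S$ has the following properties.
\begin{enumerate}
\item[(a)] $S(t)>\alpha$ for every $t\in\R$.
\item[(b)] $S$ is increasing on $[2.1,\infty)$.
\item[(c)] $S(t)\ge S_0(e^{-t})$, where
\[
 S_0(X)=\frac{0.273}{1+X}+\frac{0.78X}{1+X/4}
\]
is increasing for $X>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=e^{-t}$, and note that $0.78<\beta/2<0.782$. By~\eqref{eq:C},
\[
 (1+X)\bigl(S(t)-\alpha\bigr)\ge-0.162+0.03t^2+0.345X+\frac{0.585X^2}{1+X/4}.
\]
This is positive for $X\ge1/2$. For $X\le1/2$ it is at least
\[
 \psi(t)=-0.162+0.03t^2+0.345e^{-t}+0.52e^{-2t}.
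\]
We have $\psi(1.7)>0.005$, $\abs{\psi'(1.7)}<0.005$ and $\psi''\ge0.06$ on $\R$.
Hence $\psi\ge0.005-0.005^2/0.12>0$, which proves~(a).

For $t\ge2.1$ we have $X<0.123$. Since $C-1>0$ and $1/(1+X)$ increases with $t$,
\[
 S'(t)\ge\frac{C'(t)}{1+X}-\frac\beta2X
 \ge\frac{0.126}{1.123}-0.782\cdot0.123>0,
\]
which proves~(b). The inequality in~(c) follows from~\eqref{eq:C}, and
$S_0'(X)=0.78(1+X/4)^{-2}-0.273(1+X)^{-2}>0$.
\end{proof}

\subsection{The integral}

\begin{lemma}\label{lem:integral}
$I\ge0.033\abs W$.
\end{lemma}

\begin{proof}
Write $t=3L\pm u$ with $u>0$, so that $e^{-t}/q=ce^{\mp u}$. These two numbers
have product $q$. With $\ell(u)=1/(1+e^u)$, put
\begin{gather*}
 A(u)=\sigma_0(ce^{-u})-\sigma_1(ce^{-u})=\ell(u-L)-\ell(u+L)>0,\\
 R(u)=\sqrt{\bigl(S(3L+u)-\alpha\bigr)\bigl(S(3L-u)-\alpha\bigr)} .
\end{gather*}
The integrand of $I$ is non-negative by Lemma~\ref{lem:density}(a). We apply the
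inequality of the arithmetic and geometric means to its values at $3L\pm u$, and
then Theorem~\ref{thm:reflected}. This gives
\begin{equation}\label{eq:AR}
 I\ge\frac{2c^{3/2}}\pi\,\abs W\int_0^\infty A(u)R(u)\,du .
\end{equation}

Let $\tau_1<\dots<\tau_{12}$ and $\rho_1<\dots<\rho_{12}$ be the numbers in
Table~\ref{tab:certificate}, and let $\rho_0=0$. Note that $3L+\log\tau_1>2.1$
and $\log\tau_1>L$. By Lemma~\ref{lem:density}(b) and~(c), for $u\ge\log\tau_i$
we have
\[
 R(u)^2\ge\bigl(S(3L+\log\tau_i)-\alpha\bigr)\bigl(S_0(c^3\tau_i)-\alpha\bigr)
 \ge\rho_i^2 .
\]
Since $\ell$ is convex on $[0,\infty)$,
\[
 \int_{\log\tau_i}^\infty A(u)\,du
 =\int_{\log\tau_i-L}^{\log\tau_i+L}\ell(u)\,du\ge\frac{2L}{1+\tau_i}.
\]
Therefore
\[
 \int_0^\infty A(u)R(u)\,du
 \ge2L\sum_{i=1}^{12}\frac{\rho_i-\rho_{i-1}}{1+\tau_i}>2L\cdot0.117 .
\]
Finally, $4Lc^{3/2}/\pi>0.285$ and $0.285\cdot0.117>0.033$, so the lemma follows
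from~\eqref{eq:AR}.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The values used in Lemma~\ref{lem:integral}, rounded down. In each row,
$\rho_i^2$ is at most the product of the second and third entries.}
\label{tab:certificate}
\begin{tabular}{@{}ccccc@{}}
\toprule
$\tau_i$ & $S(3L+\log\tau_i)-\alpha$ & $S_0(c^3\tau_i)-\alpha$ & $\rho_i$
 & $(\rho_i-\rho_{i-1})/(1+\tau_i)$\\
\midrule
$2.5$ & $0.031$ & $0.191$ & $0.076$ & $0.02171$\\
$3$   & $0.048$ & $0.256$ & $0.110$ & $0.00850$\\
$4$   & $0.085$ & $0.377$ & $0.179$ & $0.01380$\\
$5$   & $0.121$ & $0.489$ & $0.243$ & $0.01066$\\
$6$   & $0.154$ & $0.591$ & $0.301$ & $0.00828$\\
$8$   & $0.216$ & $0.771$ & $0.408$ & $0.01188$\\
$10$  & $0.270$ & $0.924$ & $0.499$ & $0.00827$\\
$14$  & $0.363$ & $1.167$ & $0.650$ & $0.01006$\\
$20$  & $0.478$ & $1.428$ & $0.826$ & $0.00838$\\
$30$  & $0.630$ & $1.709$ & $1.037$ & $0.00680$\\
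$50$  & $0.857$ & $2.011$ & $1.312$ & $0.00539$\\
$100$ & $1.240$ & $2.305$ & $1.690$ & $0.00374$\\
\midrule
Sum & & & & $0.11747$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The term $j=1$ in~\eqref{eq:identity} is $1.435\,c>0.9399$. By
Lemma~\ref{lem:integral} and~\eqref{eq:W},
$I\ge0.033\,x\eps/0.345\ge0.095\,x\eps$. Together with Lemma~\ref{lem:sum}, this
gives
\begin{align*}
 \frac{\norm g_{A^2}^2-\norm f_{A^2}^2}L
 &\ge0.9399-1.033\,x-0.79\,(1-x)+0.105\,x(1-\eps)+0.095\,x\eps\\
 &\ge0.9399-0.938\,x-0.79\,(1-x)>0
\end{align*}
for every regular pair with $U(c)=1$, and hence the norm inequality holds for
every regular pair. By Lemma~\ref{lem:regular}, $0.655$ is admissible.
\end{proof}

\section{The remaining gap}\label{sec:gap}
Wang's upper bound~\cite{Wang2008} is obtained by multiplying the functions
\begin{equation}\label{eq:wang}
 f(z)=a+z^n,\qquad g(z)=z(1+az^n),\qquad
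 \text{where }c=\frac{a+c^n}{1+ac^n},
\end{equation}
by a suitable common factor. For $n=10$ and $a=2/3$, the last equation reads
\[
 c^{10}(3-2c)=3c-2,
\]
and its root in $(0,1)$ is $c_W=0.677899\ldots$. We do not know whether
$c_2=c_W$.

\begin{remark}
(a) Theorem~\ref{thm:normal} loses nothing on Wang's pairs. The relation between
$a$ and $c$ in~\eqref{eq:wang} gives
\begin{align*}
 g(z)\overline{g(c/\overline z)}-f(z)\overline{f(c/\overline z)}
 &=a(1-c)(1-z^n)(1-c^nz^{-n}),\\
 f(z)g(cz)-g(z)f(cz)&=-a(1-c)\,z\,(1-z^n)(1-c^nz^n).
\end{align*}
These pairs are limits of regular pairs. In the open disk they have the
normalization $h(z)=\sqrt{a(1-c)}\,(1-z^n)$, for which $E(z)=-z$.

(b) The parameters in Section~\ref{sec:certificate} were chosen to keep the
verification short, and they are not optimal. Rough trials with other parameters
suggest that the inequalities of Sections~\ref{sec:energy}
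and~\ref{sec:reflected} stop near $c=0.66$. We have not proved this, but we
expect that reaching $c_W$ will need a further idea.
\end{remark}

\section*{Declarations}
\subsection*{Data and code availability}
No programs or data files are used. All numerical values in
Section~\ref{sec:certificate} are values of the elementary expressions displayed
there and can be checked with a calculator.

\end{document}
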